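\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}
\newcommand{\bX}{\bar X}
\newcommand{\bY}{\bar Y}
\newcommand{\bZ}{\bar Z}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[The memory needed to couple Markov chains]{The Memory Needed to Couple Markov Chains\\ over a Hidden Markov Image}
\author{Claude}
\date{Autonomous unpublished manuscript}

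\begin{abstract}
Let $X$ and $Y$ be Markov chains with at most $n$ states, whose images $f(X)$ and $g(Y)$ have the same law. Crane, Holroyd and Russell showed that if this law is Markov then there is a Markov coupling with $f(X)=g(Y)$, and that otherwise there may be none. We settle the general case. There is always such a coupling that becomes a homogeneous Markov chain after adjoining a memory with at most $4^n$ states. Exponentially many memory states can be necessary, even when the image is binary, and the memory cannot in general be replaced by any finite window of the past.

For stationary chains we prove that the conditionally independent coupling has finite memory if and only if the common image is an almost surely invertible image of a finite Markov chain. Finally, equality of images is the only type of constraint on pairs of labels for which the existence of a coupling always implies the existence of one with finite memory.
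\end{abstract}
\maketitle

\section{Introduction}

\begin{thm}[Finite-memory coupling]\label{thm:main}
Let $\bX$ and $\bY$ be homogeneous Markov chains whose state spaces $A$ and $B$ have at most $n$ elements each. Let $f:A\to C$ and $g:B\to C$ satisfy
\[
(f(\bX_t))_{t\ge0}\eqd(g(\bY_t))_{t\ge0}.
\]
\begin{enumerate}
\item[(i)] There is a homogeneous Markov chain $(S_t,X_t,Y_t)_{t\ge0}$, in which $S$ takes at most $4^n$ values, such that
\begin{equation}\label{eq:goal}
X\eqd\bX,\qquad Y\eqd\bY,\qquad f(X_t)=g(Y_t)\ \text{ for all }t.
\end{equation}
\item[(ii)] There is an absolute constant $\varepsilon>0$ with the following property. For every large $n$, the chains and maps can be chosen so that $S$ takes at least $e^{\varepsilon n}$ values in every Markov chain $(S,X,Y)$ satisfying \eqref{eq:goal}, homogeneous or not. In these examples $C=\{0,1\}$, the chains $\bX$ and $\bY$ are stationary, irreducible and aperiodic, and no process $(X,Y)$ satisfying \eqref{eq:goal} is Markov of any finite order.
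\end{enumerate}
\end{thm}

We write $\bZ=f(\bX)$ for the common image, and we call a process $(X,Y)$ satisfying \eqref{eq:goal} a \textbf{coupling over} $\bZ$. A coupling has \textbf{finite memory} if, possibly on a larger probability space, there is a process $S$ with finitely many values such that $(S,X,Y)$ is a homogeneous Markov chain. By Theorem~\ref{thm:main}, the worst-case number of memory states needed to couple two $n$-state chains over a common image is $e^{\Theta(n)}$.

\begin{remark}
Nothing is assumed about $\bZ$. When $\bZ$ is itself a homogeneous Markov chain, Crane, Holroyd and Russell \cite[Theorem~1]{CHR} proved that no memory is needed, and their result allows countable state spaces. They also gave two four-state chains with a non-Markov common image and no Markov coupling over it. One bit of memory repairs that example (see Example~\ref{ex:bat}). Part (ii) shows that this is far from the general situation.
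\end{remark}

\begin{remark}
Part (i) has a short proof, which combines a cone construction from the theory of weighted automata \cite{BLS,SW} with the intertwining of Diaconis and Fill \cite{DF}. The main work is in part (ii). The hypothesis of the theorem can be checked in polynomial time by linear algebra \cite{Tzeng}. So two processes can be equal in law for an easily verified reason, although every Markov chain that makes them equal pathwise is exponentially large.
\end{remark}

\begin{cor}[Stationary and continuous-time coupling]\label{cor:stat}
If $\bX$ and $\bY$ are stationary, then the chain in Theorem~\ref{thm:main}(i) may be taken stationary. If they are also irreducible, it may also be taken irreducible. Theorem~\ref{thm:main}(i) holds for chains in continuous time as well.
\end{cor}

Blackwell and Koopmans \cite{BK} raised the problem of describing all the Markov chains that have a given image process. The next corollary gives a description in terms of the two classical kinds of lumping, due to Dynkin and to Pitman and Rogers, which are recalled in Section~\ref{sec:background}. A \textbf{labelled} chain is a chain together with a map from its states to $C$.

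\begin{cor}[Equivalence by lumpings]\label{cor:lump}
Two finite labelled chains $\bX$ and $\bY$ have the same image law if and only if there are finite labelled chains $X'$, $S$, $Y'$ and label-preserving lumpings
\[
\bX\xleftarrow{\ \mathrm{exact}\ }X'\xrightarrow{\ \mathrm{strong}\ }S\xleftarrow{\ \mathrm{strong}\ }Y'\xrightarrow{\ \mathrm{exact}\ }\bY .
\]
\end{cor}

The coupling studied in \cite{CHR} is the canonical one, in which $X$ and $Y$ are conditionally independent given the whole image trajectory. It can be defined for any common image, and we determine exactly when it has finite memory. Call a stationary process $(\bZ_t)_{t\in\ZZ}$ \textbf{lossless} if $\bZ\eqd\theta(S)$ for some map $\theta$ and some stationary finite Markov chain $(S_t)_{t\in\ZZ}$ whose trajectory is almost surely a measurable function of the trajectory $\theta(S)$.

\begin{thm}[Conditionally independent coupling]\label{thm:ci}
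Let $\bX$ and $\bY$ be stationary finite Markov chains, indexed by $\ZZ$, with a common image $\bZ$. Their conditionally independent coupling over $\bZ$ has finite memory if and only if $\bZ$ is lossless.
\end{thm}

\begin{remark}
The criterion depends only on $\bZ$, and not on the two chains above it. It already fails for an image of a three-state chain (Example~\ref{ex:cauchy}), so the canonical coupling cannot be used to prove Corollary~\ref{cor:stat}. In ergodic-theoretic terms, two finite Markov shifts always have a hidden Markov joining over a common one-block factor, and Theorem~\ref{thm:ci} says when the relatively independent joining is one of these.
\end{remark}

It is natural to ask for Theorem~\ref{thm:main}(i) under other constraints, such as $f(X_t)\le g(Y_t)$. Let $\mathcal R\subseteq C\times C'$ be a relation between finite sets. Given $f:A\to C$ and $g:B\to C'$, an $\mathcal R$\textbf{-coupling} is a coupling with $(f(X_t),g(Y_t))\in\mathcal R$ for all $t$. Call $\mathcal R$ a \textbf{block relation} if $\mathcal R=\bigcup_iC_i\times C_i'$, where the $C_i$ are pairwise disjoint and so are the $C_i'$. Such a constraint simply asks that two images agree.

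\begin{thm}[Other constraints]\label{thm:rel}
The relation $\mathcal R$ is a block relation if and only if every pair of finite labelled chains that has an $\mathcal R$-coupling has one with finite memory.
\end{thm}

Unless we say otherwise, Markov chains are finite, homogeneous and in discrete time. As in \cite{CHR}, the initial distribution is part of the data, and we write $\bX=\MC(\alpha_X,P_X)$ and $\bY=\MC(\alpha_Y,P_Y)$.

\subsection*{The construction}
We will find a set $\Sigma$ with $|\Sigma|\le4^n$, a map $\theta:\Sigma\to C$, and stochastic matrices $Q$, $H_X$ and $H_Y$, indexed by $\Sigma\times\Sigma$, $A\times\Sigma$ and $B\times\Sigma$, such that
\begin{gather}
P_XH_X=H_XQ,\qquad P_YH_Y=H_YQ,\qquad\alpha_XH_X=\alpha_YH_Y=:\beta,\label{eq:link}\\
H_X(a,s)>0\Rightarrow f(a)=\theta(s),\qquad H_Y(b,s)>0\Rightarrow g(b)=\theta(s).\label{eq:label}
\end{gather}
The memory is the chain $S=\MC(\beta,Q)$, which acts as a common random environment for $X$ and $Y$. When $S$ moves to $s'$, the process $X$ moves according to
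\[
P_X^{s'}(a,a')=\frac{P_X(a,a')H_X(a',s')}{(P_XH_X)(a,s')},
\]
and $Y$ moves independently according to the analogous kernel $P_Y^{s'}$. Here and below, $0/0=0$. Thus $(S,X,Y)=\MC(\alpha,P)$ has state space
\[
\Delta=\{(s,a,b):H_X(a,s)>0,\ H_Y(b,s)>0\},
\]
and
\begin{align}
\alpha(s,a,b)&=\frac{\alpha_X(a)H_X(a,s)\,\alpha_Y(b)H_Y(b,s)}{\beta(s)},\label{eq:alpha}\\
P\bigl((s,a,b),(s',a',b')\bigr)&=Q(s,s')\,P_X^{s'}(a,a')\,P_Y^{s'}(b,b').\label{eq:P}
\end{align}

\subsection*{Organisation of the paper}
Section~\ref{sec:background} defines lumpings and discusses earlier work. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the remaining results in Section~\ref{sec:variants}. Section~\ref{sec:examples} gives three examples, the last of which is used for Theorem~\ref{thm:rel}.

\subsection*{Open questions}
Our value of $\varepsilon$ is extremely small, and we do not know the true exponential rate. For countable chains indexed by $t\ge0$, countable memory trivially suffices, since $S_t$ can record the history of any coupling. We do not know whether two stationary countable chains with a common image always have a stationary coupling over it with countable memory.

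\section{Lumping, intertwining and weighted automata}\label{sec:background}

\begin{dfn}[Strong and exact lumping]
Let $\phi$ map the states of $\MC(\alpha,P)$ to those of $\MC(\alpha',P')$, carrying $\alpha$ to $\alpha'$. It is a \textbf{strong lumping} if $\sum_{x'\in\phi^{-1}(y')}P(x,x')=P'(\phi(x),y')$ for all $x,y'$. It is an \textbf{exact lumping} if $\Lambda P=P'\Lambda$ and $\alpha=\alpha'\Lambda$ for some stochastic matrix $\Lambda$ whose row $y$ is supported on $\phi^{-1}(y)$, for each $y$.
\end{dfn}

In either case $\phi$ carries the law of the first chain to the law of the second; see \cite[\S\S3--4]{CHR} for background. The formula for $P_X^{s'}$ is that of Diaconis and Fill \cite{DF}. Coupling two strong lumpings by independent moves, as in \eqref{eq:P}, goes back to Edalat \cite{Edalat}.

Invariant polyhedral cones have been used to study images of Markov chains since Heller \cite{Heller}. Ito, Amari and Kobayashi \cite{IAK} answered the question of Blackwell and Koopmans in terms of linear maps, which need not be non-negative and so do not give couplings. The closest precedent for Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:lump} is in automata theory. B\'eal, Lombardy and Sakarovitch \cite{BLS} showed that two equivalent automata with weights in $\mathbb N$, $\ZZ$ or a field are conjugate to a third, and they related conjugacy to state splitting. Sokolova and Woracek \cite{SW} proved the existence of such a third automaton for non-negative real weights. Lemma~\ref{lem:link} below is their argument, with a fixed-point step added to make the matrices stochastic.

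The proof of Theorem~\ref{thm:main}(ii) uses two methods from complexity theory. Lemma~\ref{lem:signed} is a lower bound on Nullstellensatz degree, proved by the expansion method of Alekhnovich and Razborov \cite{AR}. Lemma~\ref{lem:rank} uses the rank method of Razborov \cite{Razborov} and G\'al \cite{Gal}, and passes from degree to rank as in Pitassi and Robere \cite{PR} and de Rezende et al.\ \cite{dR}. A related gap, between monotone linear programs and monotone span programs, appears in \cite{OP}. We prove both lemmas in full. The new step is to build two small chains for which every coupling yields matrices to which the rank method applies.

The `if' part of Theorem~\ref{thm:ci} uses the following result.

\begin{thm}[{\cite[Theorem 3]{CHR}}]\label{thm:CHR}
If two stationary Markov chains indexed by $\ZZ$ have a common image that is a Markov chain, then their conditionally independent coupling over it is a stationary Markov chain.
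\end{thm}

The `only if' part has an analogue for finite words. Bell and Smertnig \cite{BS} proved that inverting the non-zero coefficients of a rational series gives a rational series exactly when the series has an unambiguous automaton. We do not use their theorem, but our finite families of subspaces are modelled on their linear hull. The resulting state, with one part read from the past and one from the future, is like that of a bimachine in the sense of Sch\"utzenberger.

\section{Proof of main result}\label{sec:main}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Sections~\ref{ss:link} and~\ref{ss:marg} prove part (i).

Part (ii) rests on the fact that in any orientation of a finite graph, some vertex has out-degree at most its in-degree. We build chains whose image encodes an orientation of an expander, in such a way that the direction of each edge depends jointly on the past and the future. On a suitable event, the present state of $Y$ names such a vertex. Section~\ref{ss:signed} shows that these vertices cannot be selected by local rules, even with signed weights. Section~\ref{ss:rank} deduces that they cannot be selected by matrices of small rank. The chains are defined in Section~\ref{ss:chains}, and Section~\ref{ss:memory} shows that a coupling with small memory would provide such matrices.

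\subsection{Existence of the link matrices}\label{ss:link}

\begin{lem}\label{lem:link}
There exist $\Sigma$, $\theta$ and stochastic matrices $Q,H_X,H_Y$ satisfying \eqref{eq:link} and \eqref{eq:label}, with $|\Sigma|\le2^{|A|+|B|}$.
\end{lem}

\begin{proof}
We use vectors indexed by the disjoint union $A\sqcup B$. Let $\widehat P=P_X\oplus P_Y$, let $D_c$ be the diagonal projection onto the states labelled $c$, and let $\ell$ be the row vector $(\alpha_X,-\alpha_Y)$. Let $\mathcal K$ be the cone of non-negative column vectors $\xi$ such that $\ell M\xi=0$ for every finite product $M$ of the matrices $\widehat P$ and $D_c$, including the empty product. This cone is invariant under $\widehat P$ and each $D_c$. It contains $\one$, because $\ell M\one$ is the difference between the probabilities of one cylinder event under $f(\bX)$ and under $g(\bY)$.

Call a non-zero element of $\mathcal K$ an \emph{atom} if its support is minimal among such elements. Given a non-zero $\xi\in\mathcal K$ and an atom supported within the support of $\xi$, subtract from $\xi$ the largest multiple of the atom that leaves it non-negative. The result lies in $\mathcal K$ and has smaller support. Hence every element of $\mathcal K$ is a sum of atoms, and atoms with the same support are proportional. By invariance under the $D_c$, each atom is supported on states with a single label.

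Let $H_0$ have as its columns one atom for each possible support. There are at most $2^{|A|+|B|}$ columns, and $\widehat PH_0=H_0Q_0$ for some non-negative matrix $Q_0$. The set $\{r\ge0:H_0r=\one\}$ is non-empty, compact and convex. It is mapped into itself by $Q_0$, since $H_0Q_0r=\widehat P\one=\one$. It therefore contains a fixed point $r=Q_0r$.

Let $\Sigma$ be the support of $r$. The equation $r=Q_0r$ gives $Q_0(s,s')=0$ whenever $s\notin\Sigma$ and $s'\in\Sigma$. For $s,s'\in\Sigma$ put
\[
H(\cdot,s)=H_0(\cdot,s)\,r(s),\qquad Q(s,s')=Q_0(s,s')\,r(s')/r(s).
\]
Then $H$ and $Q$ are stochastic, $\widehat PH=HQ$, and $\ell H=0$. Let $H_X$ and $H_Y$ be the two blocks of $H$, and let $\theta(s)$ be the label on the support of column $s$.
\end{proof}

\subsection{Checking the marginals}\label{ss:marg}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that $H_X(a,s)>0$ and $Q(s,s')>0$. Then $(P_XH_X)(a,s')=(H_XQ)(a,s')>0$, so $P_X^{s'}(a,\cdot)$ is a probability vector. The same holds for $Y$. Thus \eqref{eq:alpha} and \eqref{eq:P} define a Markov chain on $\Delta$, and $f(X_t)=\theta(S_t)=g(Y_t)$ by \eqref{eq:label}.

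Summing over the last coordinate shows that $(S,X)$ is a Markov chain, with initial distribution $\alpha_X(a)H_X(a,s)$ and transition probabilities $Q(s,s')P_X^{s'}(a,a')$. By \eqref{eq:link},
\begin{equation}\label{eq:exact}
\sum_sH_X(a,s)\,Q(s,s')\,P_X^{s'}(a,a')=P_X(a,a')\,H_X(a',s').
\end{equation}
Induction on $t$ now gives
\[
\PP(X_0=a_0,\dots,X_t=a_t,\,S_t=s)=\PP(\bX_0=a_0,\dots,\bX_t=a_t)\,H_X(a_t,s).
\]
Summing over $s$ yields $X\eqd\bX$. In the same way $Y\eqd\bY$.
\end{proof}

\subsection{A signed measure on orientations}\label{ss:signed}
We use the Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS} of degree $d=258$. For every large prime $p\equiv1\pmod4$, there is a group $G$, equal to $\mathrm{PSL}_2(p)$ or $\mathrm{PGL}_2(p)$, with $d$ distinct non-identity generators $\kappa_1^{\pm1},\dots,\kappa_{d/2}^{\pm1}$, whose Cayley graph has second largest adjacency eigenvalue at most $2\sqrt{257}<d/8$. Put $N=|G|$. Throughout, $N$ is large.

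The edge set $E$ consists of the pairs $(x,i)$, where $(x,i)$ has tail $x$ and head $x\kappa_i$. Thus $|E|=129N$, and left multiplication preserves heads and tails. Let $E(x)$ be the set of edges at $x$, and let $\deg_T(x)$ be the number of neighbours of $x$ in $T\subseteq G$. Applying the eigenvalue bound to the indicator of $T$ gives
\begin{equation}\label{eq:expand}
\sum_{x\in T}\deg_T(x)\le\frac{d|T|^2}N+\frac{d|T|}8\le\frac{d|T|}4\qquad\text{if }|T|\le N/8.
\end{equation}

We regard $z\in\{0,1\}^E$ as an orientation, in which $e$ points from tail to head if and only if $z_e=1$. Let $\dv_x(z)$ be the out-degree of $x$ minus its in-degree, so that $\sum_x\dv_x(z)=0$. Call $x$ \emph{positive} if $\dv_x(z)>0$. No orientation makes every vertex positive. Nevertheless, there is a signed measure under which this appears to be so in all small windows.

\begin{lem}\label{lem:signed}
There is a function $\mu:\{0,1\}^E\to\mathbb R$ with $\sum_z\mu(z)=1$ such that
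\[
\sum_z\mu(z)\,\one\{\dv_x(z)\le0\}\,\psi(z)=0
\]
for every $x\in G$ and every function $\psi$ that depends on at most $N/100$ coordinates.
\end{lem}

\begin{proof}
Call $F\subseteq G$ \emph{closed} if $|F|\le N/16$ and every non-empty $K\subseteq G\setminus F$ with $|K|\le N/16$ contains a vertex $x$ with $\deg_{F\cup K}(x)<d/2$. The empty set is closed by \eqref{eq:expand}. If $F$ and $F'$ are closed then so is $F\cap F'$. Indeed, if $K$ is non-empty and disjoint from $F\cap F'$, we may assume that $K\setminus F\ne\emptyset$, and we apply the definition to $F$ and $K\setminus F$.

Every set $F_0$ with $|F_0|\le N/32$ lies in a closed set. To see this, start with $F=F_0$. While $F$ is not closed, replace it by $T=F\cup K$, where $K$ violates the definition. At each step $|T|\le N/8$, and every $x\in T\setminus F_0$ has $\deg_T(x)\ge d/2$. So \eqref{eq:expand} gives $|T|\le2|F_0|\le N/16$. The size condition therefore persists, and the procedure ends at a closed set.

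For $T\subseteq G$, let $I_T$ be the vector space of functions on $\{0,1\}^E$ that depend only on edges with both ends in $T$, and that vanish whenever all vertices of $T$ are positive. These spaces increase with $T$, and $I_\emptyset=\{0\}$. Each function $\one\{\dv_x\le0\}\psi$ in the statement lies in $I_F$ for some closed $F$, because $d+1+2N/100\le N/32$. By linear duality it suffices to prove that
\begin{equation}\label{eq:notin}
1\notin\sum_{F\text{ closed}}I_F.
\end{equation}

Identify functions with multilinear polynomials. Order the monomials by degree, breaking ties in a fixed way. We claim that if $\psi\in I_T$ has leading monomial $\mathfrak m$, and $x\in T$ satisfies $\deg_T(x)<d/2$ and meets no edge of $\mathfrak m$, then some element of $I_{T\setminus\{x\}}$ has leading monomial $\mathfrak m$.

To prove the claim, let $\psi'$ be obtained from $\psi$ by fixing all edges between $x$ and $T$ to point towards $x$. This substitution leaves $\mathfrak m$ alone and replaces each other monomial by zero or by one of its divisors, so $\psi'$ has leading monomial $\mathfrak m$. Now let $z$ make all of $T\setminus\{x\}$ positive. Reorient the edges at $x$ so that those from $T$ point in and the rest point out, and call the result $z'$. Then $x$ is positive in $z'$, and the divergences on $T\setminus\{x\}$ have not decreased. Hence $\psi'(z)=\psi(z')=0$, which proves the claim.

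Let $\mathcal L$ be the set of leading monomials of non-zero elements of the spaces $I_F$ with $F$ closed. For $\mathfrak m\in\mathcal L$, let $F(\mathfrak m)$ be the smallest closed set containing the endpoints of the edges of $\mathfrak m$. If $\mathfrak m$ leads an element of $I_F$ with $F$ closed, then $F(\mathfrak m)\subseteq F$. Since $F(\mathfrak m)$ is closed, the claim lets us remove the vertices of $F\setminus F(\mathfrak m)$ one at a time. So we may fix $\psi_{\mathfrak m}\in I_{F(\mathfrak m)}$ with leading monomial $\mathfrak m$. In particular $1\notin\mathcal L$, since $I_\emptyset=\{0\}$.

Whenever $\mathfrak m$ leads an element of $I_F$ with $F$ closed, we have $\psi_{\mathfrak m}\in I_F$. Cancelling leading terms repeatedly shows that every such $I_F$ lies in the span of the $\psi_{\mathfrak m}$. These polynomials have distinct non-constant leading monomials, so their span does not contain $1$. This proves \eqref{eq:notin}.
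\end{proof}

\subsection{A lower bound on rank}\label{ss:rank}
Fix the constant $q=2^{25900}$. For $w\in\ZZ_q^E$, define the orientation $z(w)$ by $z(w)_e=\one\{w_e=0\}$. Note that $z(-w)=z(w)$.

\begin{lem}\label{lem:rank}
Let $(M_y)_{y\in G}$ be real matrices with rows and columns indexed by $\ZZ_q^E$. Suppose that for all $u$ and $v$,
\[
\sum_yM_y(u,v)=1,\qquad M_y(u,v)=0\ \text{ whenever }\dv_y(z(u+v))>0 .
\]
Then $\sum_y\rank M_y\ge2^N$.
\end{lem}

\begin{proof}
With $\mu$ from Lemma~\ref{lem:signed} and $|z|=\sum_ez_e$, define
\[
\chi(z)=(-1)^{|z|}\mu(z),\qquad\chi_y(z)=\chi(z)\,\one\{\dv_y(z)\le0\}.
\]
For $L\subseteq E$, the coefficient of $\prod_{e\in L}z_e$ in a function $\psi$ is
\[
(-1)^{|L|}\sum_z(-1)^{|z|}\psi(z)\,\one\{z_e=0\text{ for all }e\notin L\}.
\]
So the coefficient of $\prod_{e\in E}z_e$ in $\chi$ is $\pm1$, while Lemma~\ref{lem:signed} shows that each $\chi_y$ has degree less than $|E|-N/100$.

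Let $R(u,v)=\chi(z(u+v))$ and $R_y(u,v)=\chi_y(z(u+v))$. The monomial $\prod_{e\in L}z_e$ contributes to such a matrix a tensor product of $q\times q$ matrices. The factor at $e\in L$ is the permutation matrix $\one\{u_e+v_e=0\}$, and every other factor is the all-ones matrix. This product has rank $q^{|L|}$, so
\[
\rank R_y\le2^{|E|}q^{|E|-N/100}.
\]
Let $V\subset\mathbb R^q$ be the space of vectors with sum zero. On $V^{\otimes E}$, the product is injective if $L=E$ and vanishes otherwise. Hence $\rank R\ge(q-1)^{|E|}\ge(q/2)^{|E|}$.

The hypotheses give $R=\sum_yR_y\circ M_y$, where $\circ$ is the entrywise product. Rank is submultiplicative under this product, so
\[
\sum_y\rank M_y\ \ge\ \frac{(q/2)^{|E|}}{2^{|E|}q^{|E|-N/100}}=2^{259N}\,4^{-129N}=2^N.\qedhere
\]
\end{proof}

\subsection{Definition of the two chains}\label{ss:chains}
Let
\[
\Omega=\{(x,\sigma):x\in G,\ \sigma\in\ZZ_q^{E(x)}\},\qquad\Omega_0=\{(x,0):x\in G\}.
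\]
For $\omega=(x,\sigma)$, the values $\sigma$ orient the edges at $x$ by the rule of Section~\ref{ss:rank}. Write $\dv(\omega)$ for the resulting divergence at $x$. Let $\gamma_X$ and $\gamma_Y$ be the probability measures on $\Omega$ with
\[
\gamma_X(\omega)\propto\max\{1,\dv(\omega)\},\qquad\gamma_Y(\omega)\propto\max\{0,1-\dv(\omega)\}.
\]
Thus $\gamma_X$ has full support, while $\gamma_Y$ is supported on $\{\dv\le0\}$.

The two weights differ by $\dv(\omega)$. For every $w\in\ZZ_q^E$, this difference sums to zero over $\Omega_w=\{(x,w|_{E(x)}):x\in G\}$. Averaging over $w$ shows that the two normalising constants agree. Therefore
\begin{equation}\label{eq:same}
\gamma_X(\Omega_w)=\gamma_Y(\Omega_w)\qquad\text{for all }w.
\end{equation}

Each $w\in\ZZ_q^E$ permutes $\Omega$ by $\tau_w(x,\sigma)=(x,\sigma+w|_{E(x)})$. Each $y\in G$ gives a permutation $\lambda_y$ of $\Omega$, which moves $x$ to $yx$ and carries the edge values along. These permutations generate a finite group $\Gamma$, whose elements all have the form $\eta=\lambda_y\tau_w$. For such an element $\eta^{-1}\Omega_0=\Omega_{-w}$, so \eqref{eq:same} gives
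\begin{equation}\label{eq:test}
\gamma_X(\eta^{-1}\Omega_0)=\gamma_Y(\eta^{-1}\Omega_0)\qquad\text{for all }\eta\in\Gamma.
\end{equation}
The group $\Gamma$ is generated by only $d$ elements: the $\lambda_{\kappa_i}$, and the translations by the unit vectors at the edges $(o,i)$, where $o$ is the identity of $G$. List them as $\eta_3,\dots,\eta_m$, where $m=d+2$, and let $\eta_1=\eta_2$ be the identity permutation.

The states of $\bX$ are pairs $(\omega,i)\in\Omega\times\{0,\dots,m+2\}$, with label $f(\omega,i)=\one\{i=0\}$. If $i\ge1$, the chain moves to $(\omega,i-1)$. From $(\omega,0)$ it chooses $j$ uniformly from $\{1,\dots,m+1\}$ and acts as follows.
\begin{itemize}
\item If $j\le m$, it moves to $(\eta_j\omega,j)$.
\item If $j=m+1$, it performs a \emph{test}. It draws a fresh $\omega'$ from $\gamma_X$, and moves to $(\omega',m+1)$ if $\omega\in\Omega_0$ (a \emph{pass}) and to $(\omega',m+2)$ otherwise (a \emph{failure}).
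\end{itemize}
In the image, a run of $j\le m$ zeros records an application of $\eta_j$. Runs of $m+1$ and $m+2$ zeros record a pass and a failure. We keep only the states that can be reached from the distribution $\gamma_X\times\delta_0$. They form one communicating class, since a test can be reached from anywhere. The class is aperiodic, since $\eta_1$ and $\eta_2$ give cycles of lengths $2$ and $3$. Let $\bX$ be the stationary chain on this class. Define $\bY$ and $g$ in the same way from $\gamma_Y$.

Suppose for a moment that the chains start from $\gamma_X\times\delta_0$ and $\gamma_Y\times\delta_0$. Each image is then a concatenation of independent identically distributed pieces, each ending with the record of a test. By \eqref{eq:test}, the pieces have the same law for both chains. Shifting time by $t$ and letting $t\to\infty$, we obtain $f(\bX)\eqd g(\bY)$ for the stationary chains.

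\subsection{Every coupling has large memory}\label{ss:memory}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Given a large $n$, take the largest available $N$ with $(m+3)q^dN\le n$. Both chains then have at most $n$ states. Consecutive primes congruent to $1$ modulo $4$ have bounded ratio, so $N$ is at least a fixed positive multiple of $n$.

Let $(S,X,Y)$ be a Markov chain satisfying \eqref{eq:goal}, and write $Z=f(X)=g(Y)$. For each $u\in\ZZ_q^E$, fix an expression $\tau_u=\eta_{j_k}\cdots\eta_{j_1}$, and put
\[
[u]=0^{j_1}1\,0^{j_2}1\cdots0^{j_k}1,\qquad\zeta(u)=(m+1)^{-k-1}.
\]
Fix a time $t$ larger than the length of every word $0^{m+2}1[u]$. Define the events
\begin{align*}
\mathcal A_u&=\{Z_0\cdots Z_t\text{ ends with }0^{m+2}1[u]\},\\
\mathcal B_v&=\{Z_{t+1}Z_{t+2}\cdots\text{ begins with }[v]\,0^{m+1}1\}.
\end{align*}
The event $\mathcal A_u$ has positive probability. It says that a test failed and that $\tau_u$ was then applied to the fresh sample. On this event, $\mathcal B_v$ says that $\tau_v$ is applied next and that a test is then passed. Since $X\eqd\bX$, for every $\omega\in\Omega$ we have
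\begin{equation}\label{eq:Xcut}
\PP\bigl(\mathcal A_u,\,X_t=(\omega,0),\,\mathcal B_v\bigr)=\PP(\mathcal A_u)\,\gamma_X(\tau_{-u}\omega)\,\zeta(v)\,\one\{\tau_v\omega\in\Omega_0\}.
\end{equation}
The same formula holds for $Y$, with $\gamma_Y$ in place of $\gamma_X$.

Say that $(x,\sigma)$, or a state with this first coordinate, is \emph{at} $x$. Define
\[
M_y(u,v)=\sum_{\omega\text{ at }o}\frac{\PP\bigl(\mathcal A_u,\ X_t=(\omega,0),\ Y_t\text{ is at }y,\ \mathcal B_v\bigr)}{\PP(\mathcal A_u)\,\gamma_X(\tau_{-u}\omega)\,\zeta(v)}.
\]
Exactly one $\omega$ at $o$ satisfies $\tau_v\omega\in\Omega_0$, so \eqref{eq:Xcut} gives $\sum_yM_y(u,v)=1$. If $M_y(u,v)\ne0$, then the version of \eqref{eq:Xcut} for $Y$ gives $\gamma_Y\bigl(y,-(u+v)|_{E(y)}\bigr)>0$, and hence $\dv_y(z(u+v))\le0$. Thus Lemma~\ref{lem:rank} applies.

On the other hand, $\mathcal A_u$ and $\mathcal B_v$ are conditionally independent given $(S_t,X_t,Y_t)$. Split each numerator according to the value of this triple. Each value contributes to at most one matrix $M_y$, and its contribution is a function of $u$ times a function of $v$. If $S_t$ takes $\nu$ values, it follows that
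\[
\nu n^2\ \ge\ \sum_y\rank M_y\ \ge\ 2^N .
\]
So $\nu\ge e^{\varepsilon n}$ for a fixed $\varepsilon>0$ and all large $n$.

Finally, suppose that a coupling $(X,Y)$ over $\bZ$ is Markov of some order $k$. As $\eta_1$ is the identity, we may choose every word $[u]$ to end in $(01)^k$. On $\mathcal A_u$, the last $k$ states of $(X,Y)$ are then a function of $(X_t,Y_t)$, and this function does not depend on $u$. So $\PP(\mathcal B_v\mid\mathcal A_u,X_t,Y_t)$ does not depend on $u$. The same argument gives $n^2\ge2^N$, which is false for large $n$.
\end{proof}

\section{Variants and corollaries}\label{sec:variants}

\subsection{Stationarity, continuous time and lumpings}

\begin{proof}[Proof of Corollary~\ref{cor:stat}]
Let $\MC(\alpha,P)$ be given by Theorem~\ref{thm:main}(i). If $\bX$ and $\bY$ are stationary, then every $\MC(\alpha P^t,P)$ satisfies \eqref{eq:goal}. The initial distributions with this property form a closed convex set. Hence the Ces\`aro limit $\pi$ of $\alpha P^t$ has the property too, and $\pi P=\pi$.

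The chain $\MC(\pi,P)$ is a finite mixture of stationary irreducible chains. This expresses the laws of $\bX$ and $\bY$ as mixtures of stationary laws. If $\bX$ and $\bY$ are irreducible then their laws are ergodic, so each component satisfies \eqref{eq:goal}.

In continuous time, let $L_X$ and $L_Y$ be the generators, and let $\lambda$ exceed all the jump rates. With $D_c$ the projection onto the states labelled $c$, the quantity
\[
\alpha_XD_{c_0}e^{t_1L_X}D_{c_1}\cdots e^{t_kL_X}D_{c_k}\one
\]
equals its counterpart for $Y$. Apply $\prod_i(1+\lambda^{-1}\partial/\partial t_i)$ at $t_1=\dots=t_k=0$. This shows that the discrete chains with transition matrices $I+L_X/\lambda$ and $I+L_Y/\lambda$ have a common image. Couple them by Theorem~\ref{thm:main}(i), and make the steps at the times of an independent Poisson process of rate $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lump}]
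Label-preserving lumpings preserve the image law. Conversely, take $X'=(S,X)$ and $Y'=(S,Y)$ from Section~\ref{ss:marg}, labelled by $\theta(S)$. The form of their transition probabilities shows that both lump strongly to $S$. Equation \eqref{eq:exact} says that $X'$ lumps exactly to $\bX$, with $\Lambda(a,(s,a))=H_X(a,s)$. The same holds for $Y'$.
\end{proof}

\subsection{The conditionally independent coupling}
Conditioning on the image divides by its density. The point of the proof is that a bilinear form can have a reciprocal of finite rank only in a degenerate way.

For $\rho\ge1$, row vectors $u_0,\dots,u_\rho$ and column vectors $h_0,\dots,h_\rho$, define
\[
\Phi_\rho=\sum_{\varsigma}\sgn(\varsigma)\prod_{(i,j):\,j\ne\varsigma(i)}u_ih_j ,
\]
where $\varsigma$ runs over the permutations of $\{0,\dots,\rho\}$. This polynomial is homogeneous in each vector. When no $u_ih_j$ vanishes, it equals $\det\bigl(1/(u_ih_j)\bigr)\prod_{i,j}u_ih_j$. An \emph{algebraic cone} is the common zero set in $\mathbb C^A$ of a family of non-constant homogeneous polynomials.

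\begin{lem}\label{lem:recip}
Let $\mathcal U$ and $\mathcal H$ be irreducible algebraic cones such that $\Phi_\rho$ vanishes on $\mathcal U^{\rho+1}\times\mathcal H^{\rho+1}$. Then the pairing $(u,h)\mapsto uh$ has rank at most one on $\spn\mathcal U\times\spn\mathcal H$.
\end{lem}

\begin{proof}
Suppose that the rank is at least two. Take the quotient of each span by the kernel of the pairing, and replace the cones by the Zariski closures of their images. The polynomial $\Phi_\rho$ still vanishes on them. We may now regard $\mathcal U$ and $\mathcal H$ as irreducible varieties in dual projective spaces of positive dimension, neither contained in a hyperplane. In particular $\dim\mathcal H\ge1$. By the projective dimension theorem, every hyperplane section of $\mathcal H$ is non-empty, and all its components have dimension $\dim\mathcal H-1$.

We choose $u_i\in\mathcal U$ and $h_i\in\mathcal H$ inductively so that $u_ih_j=0$ exactly when $i=j$. Given the choices for $j<i$, let $\mathcal W=\bigcup_{j<i}(\mathcal H\cap u_j^\perp)$, and pick one point on each component of $\mathcal W$. The variety $\mathcal U$ is not covered by finitely many hyperplanes. So some $u_i\in\mathcal U$ has non-zero pairing with each of these points and with each $h_j$, $j<i$. A component of $\mathcal H\cap u_i^\perp$ contained in $\mathcal W$ would, by dimension, be a component of $\mathcal W$. It would then contain one of the chosen points, which is impossible. We may therefore take $h_i\in(\mathcal H\cap u_i^\perp)\setminus\mathcal W$.

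For these vectors only the identity permutation contributes to $\Phi_\rho$, and its term is non-zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Suppose that $\bZ\eqd\theta(S)$ is lossless. Apply Corollary~\ref{cor:stat} to $\bX$ and $S$, and extend the result to all times in $\ZZ$. This gives a stationary finite chain $X'$ with coordinates $X$ and $S$ satisfying $f(X)=\theta(S)$. Obtain $Y'$ from $\bY$ and $S$ in the same way. The chains $X'$ and $Y'$ have the common Markov image $S$, so their conditionally independent coupling over $S$ is Markov, by Theorem~\ref{thm:CHR}. Since $S$ and $\theta(S)$ determine each other almost surely, $X$ and $Y$ are conditionally independent given $\theta(S)$. So the conditionally independent coupling has finite memory.

Conversely, suppose that the conditionally independent coupling $(X,Y)$ has finite memory, and let $Z$ be its image. We may assume that the stationary distributions $\pi_X$ and $\pi_Y$ have full support.

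\smallskip\noindent\emph{Step 1: the density between past and future.}
Let $\mu^-$ and $\mu^+$ be the laws of $Z_{\le0}$ and $Z_{>0}$. Define a row vector $u$ depending on the past, and a column vector $h$ depending on the future, by
\[
u(a)=\PP(X_0=a\mid Z_{\le0}),\qquad h(a)=\frac{d\,\PP(Z_{>0}\in\cdot\mid X_0=a)}{d\mu^+}.
\]
Define $v$ and $k$ in the same way from $Y$. All densities below are relative to $\mu^-\otimes\mu^+$. By the Markov property, $\PP(X_0=a,Z\in\cdot)$ has density $u(a)h(a)$. So the law of $Z$ has density $uh=vk$. By conditional independence, $\PP(X_0=a,Y_0=b,Z\in\cdot)$ has density
\begin{equation}\label{eq:density}
u(a)h(a)\,v(b)k(b)/(uh).
\end{equation}
Conditioning on the memory state at time $0$ shows that \eqref{eq:density} is almost everywhere a sum of $\rho$ products of a function of the past and a function of the future, where $\rho$ is the number of memory states.

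Partition the pasts according to the supports of $u$ and $v$, and the futures according to the supports of $h$ and $k$. Let $U$ and $V$ be cells of positive measure in the two partitions. One possibility is that $uh=0$ throughout $U\times V$. Otherwise $uh>0$ throughout, and there are $a$ and $b$ for which the numerator of \eqref{eq:density} never vanishes on $U\times V$. In that case $1/(uh)$ is almost everywhere a sum of $\rho$ products there. In both cases, $\Phi_\rho$ vanishes at the vectors given by almost every choice of $\rho+1$ pasts in $U$ and $\rho+1$ futures in $V$.

\smallskip\noindent\emph{Step 2: finitely many subspaces.}
Let $\mathcal U_U$ be the smallest algebraic cone containing $u$ for almost every past in $U$. It exists by the descending chain condition. Define $\mathcal H_V$ similarly from $h$. By Fubini's theorem, applied to one variable at a time, $\Phi_\rho$ vanishes on $\mathcal U_U^{\rho+1}\times\mathcal H_V^{\rho+1}$.

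The unions $\mathcal U=\bigcup_U\mathcal U_U$ and $\mathcal H=\bigcup_V\mathcal H_V$ are the smallest algebraic cones containing $u$ and $h$ almost surely. Let $\mathcal I$ be the finite family consisting of the spans of the irreducible components of $\mathcal U$ and all their intersections. Define $\mathcal J$ similarly from $\mathcal H$. Each component of $\mathcal U$ lies in some $\mathcal U_U$, and likewise for $\mathcal H$. So Lemma~\ref{lem:recip} shows that
\begin{equation}\label{eq:rankone}
\text{the pairing has rank at most one on }I\times J\text{ for all }I\in\mathcal I,\ J\in\mathcal J.
\end{equation}

Write $u^t$ and $h^t$ for the vectors $u$ and $h$ evaluated at $Z_{\le t}$ and $Z_{>t}$, and put $P_c=P_XD_c$. By Bayes' rule, almost surely
\begin{align*}
\PP(Z_1=c\mid Z_{\le0})&=u^0P_c\one,&u^1&=u^0P_{Z_1}/(u^0P_{Z_1}\one),\\
\PP(Z_1=c\mid Z_{>1})&=\pi_XP_ch^1,&h^0&=P_{Z_1}h^1/(\pi_XP_{Z_1}h^1).
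\end{align*}
Thus $u^0P_c$ is either zero or a multiple of a value that $u^1$ takes with positive conditional probability. Hence $u^0P_c\in\mathcal U$ almost surely, and minimality gives $\mathcal UP_c\subseteq\mathcal U$. Likewise $P_c\mathcal H\subseteq\mathcal H$. A linear image of an irreducible set is irreducible, so $P_c$ maps each component into a component. For $I\in\mathcal I$ there is therefore a smallest $\delta(I,c)\in\mathcal I$ containing $IP_c$, and it is increasing in $I$.

\smallskip\noindent\emph{Step 3: the lossless chain.}
Let $I_{s,s}$ be the smallest member of $\mathcal I$ containing $u^s$, and set $I_{s,t+1}=\delta(I_{s,t},Z_{t+1})$ for $t\ge s$. By induction $u^t\in I_{s,t}$. Hence $I_{s,s}\subseteq I_{s-1,s}$, and so $I_{s,t}$ increases as $s\to-\infty$. Let $I_t$ be its eventual value. Then $I_t$ is a function of $Z_{\le t}$, it contains $u^t$, and $I_{t+1}=\delta(I_t,Z_{t+1})$. In the same way we obtain $J_t\in\mathcal J$, a function of $Z_{>t}$ containing $h^t$, such that $J_{t-1}$ is determined by $Z_t$ and $J_t$.

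Put $S_t=(I_t,Z_t,J_t)$. This process is stationary, takes finitely many values, and is a function of $Z$. Each event $\{S_0=(I,c,J)\}$ is the product of a set of pasts and a set of futures. By \eqref{eq:rankone}, the density $uh$ factorises on this product, and taking absolute values makes the factors non-negative. So $Z_{\le0}$ and $Z_{>0}$ are conditionally independent given $S_0$. The recursions show that $S_{\le0}$ is a function of $(Z_{\le0},S_0)$ and that $S_{\ge0}$ is a function of $(S_0,Z_{>0})$. Thus $S$ is a Markov chain, and $Z$ is lossless.
\end{proof}

\subsection{Other constraints}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Let $\mathcal R$ be a block relation, and suppose that an $\mathcal R$-coupling exists. Labels outside the blocks are then never visited. Replace every other label by the index of its block. The two chains now have a common image, and Theorem~\ref{thm:main}(i) gives an $\mathcal R$-coupling with finite memory.

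If $\mathcal R$ is not a block relation, then two of its rows intersect without being equal. So there are $c_0,c_1\in C$ and $c_0',c_1'\in C'$ such that $(c_i,c_j')\in\mathcal R$ exactly when $i\le j$. It therefore suffices to find two chains with labels in $\{0,1\}$ that have a coupling with $f(X_t)\le g(Y_t)$ for all $t$, but have none with finite memory. Example~\ref{ex:monotone} does this.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[One bit of memory for equal return times]\label{ex:bat}
The following chains on $\{1,2,3,4\}$ are from \cite[Example~1]{CHR}, where they are derived from two trees in \cite{BKLRT}. Both move between neighbouring integers, with
\[
P_X(2,3)=\tfrac23,\qquad P_X(3,4)=\tfrac34,\qquad P_Y(2,3)=P_Y(3,4)=\tfrac12 .
\]
They start from $\bX_0=2$ and $\bY_0=1$, and the images record the returns to these states. It is shown in \cite{CHR} that there is no Markov coupling over the common image.

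Now split the pair $(3,2)$ into two states, $(3,2)'$ and $(3,2)''$, and use the following transitions.
\[
\begin{array}{c|ll}
\text{from}&\multicolumn{2}{c}{\text{to (probability)}}\\\hline
(2,1)&(1,2)\ \ (1/3)&(3,2)'\ \ (2/3)\\
(1,2)&(2,1)\ \ (1)&\\
(3,2)'&(2,1)\ \ (1/4)&(4,3)\ \ (3/4)\\
(4,3)&(3,4)\ \ (1/2)&(3,2)''\ \ (1/2)\\
(3,4)&(4,3)\ \ (1)&\\
(3,2)''&(2,1)\ \ (1/2)&(4,3)\ \ (1/2)
\end{array}
\]
At even times, either coordinate determines the state. The first coordinate steps from $3$ to $4$ with probability $\frac34$ if it came from $2$, and with probability $\frac12+\frac14$ if it came from $4$. The second steps from $2$ to $3$ with probability $\frac23\cdot\frac34$ if it came from $1$, and with probability $\frac12$ if it came from $3$. So both marginals are correct.
\end{example}

\begin{example}[Conditional independence with infinite memory]\label{ex:cauchy}
Let $\bX$ and $\bY$ both be the stationary chain on $\{0,1,2\}$ with $P_X(0,1)=1$ and
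\[
P_X(1,1)=P_X(1,2)=P_X(2,2)=P_X(2,0)=\tfrac12 .
\]
Let $f(x)=g(x)=\one\{x\ne0\}$. For $i,j\ge1$, let $\mathcal E_{ij}$ be the event that time $0$ lies in a run of ones with exactly $i$ earlier and $j$ later terms. Given the image, the step from $1$ to $2$ is uniform among its $i+j$ possible positions in this run. In the conditionally independent coupling,
\[
\PP(\mathcal E_{ij},\,X_0=1,\,Y_0=2)=\frac{2^{-i-j}}{10}\cdot\frac{ij}{i+j}.
\]
Finite memory would force this matrix to have finite rank. But the Cauchy matrix $\bigl(1/(i+j)\bigr)$ has infinite rank. So the conditionally independent coupling does not have finite memory, although the coupling $X=Y$ is Markov.
\end{example}

\begin{example}[Monotone coupling with infinite memory]\label{ex:monotone}
We use an irrational rotation, in the manner of Fox and Rubin \cite{FR}. Write $(2+\mathrm i)/3=re^{\mathrm i\vartheta}$. Then $r<1$, and $\vartheta/\pi$ is irrational because $\cos2\vartheta=3/5$.

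Each chain first emits $T$ ones, where $\PP(T=k)=2^{-k-1}$ for $k\ge0$. It keeps a counter in $\ZZ_4$, initially $0$, and a flag, initially on. With each emitted one, the counter increases by $1$ with probability $1/3$, and the flag, if on, stays on with probability $r$. The chain then emits a zero, a final bit, and zeros for ever. The final bit $\xi_X$ of $\bX$ is $1$ with probability $\frac12\one\{\text{counter}=0\}$. The final bit $\xi_Y$ of $\bY$ is $1$ with probability $\frac12\one\{\text{counter}=2\}+\frac12\one\{\text{flag on}\}$. Both chains are finite. Given $T=k$, the mean of $\mathrm i^{\text{counter}}$ is $r^ke^{\mathrm ik\vartheta}$, and so
\[
\PP(\xi_Y=1\mid T=k)-\PP(\xi_X=1\mid T=k)=\tfrac12r^k(1-\cos k\vartheta)\ge0 .
\]
Hence the images have a monotone coupling, which extends to a coupling of the chains.

In any monotone coupling, the initial run of ones of $X$ is no longer than that of $Y$. The two lengths have the same law, so they agree almost surely. It follows that
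\[
p_k:=\PP(T=k,\ \xi_X=0,\ \xi_Y=1)=\tfrac14(r/2)^k(1-\cos k\vartheta).
\]
If the coupling had finite memory, then $p_k=xM^ky$ for a finite non-negative matrix $M$ and non-negative vectors $x$ and $y$. Delete the indices that lie on no path from the support of $x$ to the support of $y$. The spectral radius of $M$ is then $\limsup p_k^{1/k}=r/2$. The poles of $\sum_kp_kz^k$ show that $(r/2)e^{\mathrm i\vartheta}$ is an eigenvalue of $M$. By the Perron--Frobenius theorem, every eigenvalue of maximal modulus of a non-negative matrix is the spectral radius times a root of unity. This contradicts the irrationality of $\vartheta/\pi$.
\end{example}

\end{document}
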